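# A short pathwise proof of the subsonic limit for the stochastic Zakharov system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barrué, de Bouard and Debussche proved that the damped one-dimensional Zakharov system with additive noise converges in probability, as the sound speed tends to infinity, to the cubic Schrödinger equation with multiplicative noise. We give a short, self-contained proof based on three deterministic estimates. It yields almost sure convergence, globally in space and with a rate, for less regular data. We also show that convergence in probability persists without damping, a case those authors left open.

## 1. Introduction

Let $W=\sum_k\beta_ke_k$ be a cylindrical Wiener process on $L^2(\mathbb R;\mathbb R)$ with respect to a complete filtration. Let $\phi$ be a Hilbert–Schmidt operator from this space to the real space $X=H^3\cap\dot H^{-4}$. Put
$$
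\Phi=\phi W,\qquad \psi_k=(-\partial_x^2)^{-1}\phi e_k,\qquad \Psi=(-\partial_x^2)^{-1}\Phi=\sum_k\psi_k\beta_k,\qquad F=\sum_k\psi_k^2 .
$$
Then $\Phi$ and $\Psi$ are Wiener processes in $X$ and $H^5$ respectively.

Subscripts $t,\tau,x$ denote derivatives. For $0<\varepsilon\le1$ and $\alpha\ge0$, let $Z=Z^\varepsilon$ solve
$$
\varepsilon^2\,d(Z_t)+\alpha\varepsilon Z_t\,dt=Z_{xx}\,dt+d\Phi,\qquad Z(0)=Z_t(0)=0. \tag{1}
$$
The stochastic Zakharov system for the field $u=u^\varepsilon$ and the real density $m+Z$ is
$$
iu_t=-u_{xx}+(m+Z)u,\qquad \varepsilon^2m_{tt}+\alpha\varepsilon m_t=(m+|u|^2)_{xx}, \tag{2}
$$
with $(u,m,m_t)(0)=(u_0,m_0,m_1)$. The limit equation is
$$
du=i(u_{xx}+|u|^2u)\,dt-\tfrac12Fu\,dt-iu\,d\Psi,\qquad u(0)=u_0, \tag{3}
$$
understood as an Itô equation in $H^{-1}$. Multiplied by $i$, it takes the form used in [1]:
$$
i\,du=(-u_{xx}-|u|^2u-\tfrac i2uF)\,dt-u\,(\partial_x^2)^{-1}\phi\,dW .
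$$

Fix $T>0$. We write $CH^k$ for $C([0,T];H^k(\mathbb R))$, and similarly $C^1L^2$, $L^\infty H^1$, and so on. The $L^2$ norm is $\|\cdot\|$. We often use $\|f\|_\infty^2\le\|f\|\,\|f_x\|$.

### Previous results

Without noise, the limit $\varepsilon\to0$ was studied by Schochet and Weinstein [14], Added and Added [2], Ozawa and Tsutsumi [13], Masmoudi and Nakanishi [11], and recently Jia, Shen and Wu [9]. With noise, the best result we know is the following; see also the thesis [4] and the recent account of the literature in [15].

**Theorem (Barrué, de Bouard, Debussche [1, Theorem 2.2]).** *Let $\alpha>0$, $u_0\in H^3$, $m_0\in H^2\cap\dot H^{-1}$ and $m_1\in H^1\cap\dot H^{-1}$. Then $u^\varepsilon$ converges to the solution of (3) in probability in $C([0,T];H^s_{\rm loc})$ for every $s<1$.*

To our knowledge, theirs is the only existing proof. It inverts the generator of an infinite-dimensional Ornstein–Uhlenbeck process to construct two correctors for the energy and for several families of test functions. It then uses Aldous's tightness criterion, Skorokhod's theorem, a martingale problem, an explicit covariance computation and the Gyöngy–Krylov lemma.

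### What is new

Our main contribution is a proof that needs none of these tools. It gives a stronger statement.

**Theorem 1.** *Let $\alpha>0$, $u_0\in H^2$, $m_0\in H^1$ and $m_1\in L^2\cap\dot H^{-1}$. System (2) has a unique solution with*
$$
u^\varepsilon\in CH^2,\qquad m^\varepsilon\in CH^1,\qquad m^\varepsilon_t\in C(L^2\cap\dot H^{-1}).
$$
*Equation (3) has a unique adapted solution $u$ with paths in $CL^2\cap L^\infty H^1$. Almost surely, for all $0\le s<1$ and $0<r<(1-s)/4$,*
$$
\sup_{t\le T}\|u^\varepsilon(t)-u(t)\|_{H^s(\mathbb R)}=O(\varepsilon^{r})\qquad\text{as }\varepsilon\to0 .
$$

By uniqueness, $u$ is the $H^1$ solution of de Bouard and Debussche [6] that appears in [1]. Thus Theorem 1 contains the theorem above.

The authors of [1] leave the case $\alpha=0$ open. They expect that there is no limit when the damping coefficient $\alpha\varepsilon$ is replaced by a higher power of $\varepsilon$. In fact, on the line the limit exists in both cases.

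**Theorem 2.** *Take data as in Theorem 1, and let $\alpha=\alpha_\varepsilon\ge0$ be any bounded function of $\varepsilon$, for example $\alpha=0$. Then $u^\varepsilon\to u$ in probability in $CH^s$ for every $s<1$.*

### The idea

Define the real phase
$$
\theta^\varepsilon=B+Q,\qquad B(t)=\int_0^tZ\,dt',\qquad Q(t)=\int_0^t(m+|u|^2)\,dt' .
$$
The Schrödinger equation in (2) is exactly
$$
(e^{i\theta}u)_t=ie^{i\theta}(u_{xx}+|u|^2u) \tag{4}
$$
with $\theta=\theta^\varepsilon$. The limit equation (3) is the same equation with $\theta=\Psi$. We prove three estimates:

1. $B\to\Psi$, because $B$ is a mollification of $\Psi$ in time (Lemma 1).
2. $u^\varepsilon$ is bounded in $H^1$ and $Q\to0$, by one energy–momentum identity (Lemma 2).
3. Solutions of (4) that are bounded in $H^1$ depend continuously on $\theta$ (Lemma 3).

Probability enters Theorem 1 only through the Hölder continuity of Wiener paths and through Itô's formula, which identifies (3) with (4). No result of [1] is used. Existence for fixed $\varepsilon$ is proved in the appendix. Section 6 is needed only for Theorem 2.

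Removing multiplicative noise by a phase is the Doss–Sussmann, or rescaling, transformation. It was used for Schrödinger equations in [3] and for Zakharov systems with fixed sound speed in [8]. The mass, energy and momentum laws are classical [16]. Controlling $m+|u|^2$ by integrating the wave equation in time follows [1, 2], and the first corrector in [1] resembles the term $2\int bp$ below. The new points are to put the whole error into the phase, and to correct the energy with the *total* momentum weighted by $B_x$. This makes the Gronwall inequality linear and pathwise.

## 2. The integrated noise

Integrating (1) in time gives an equation with continuous forcing:
$$
\varepsilon^2B_{tt}+\alpha\varepsilon B_t-B_{xx}=\Phi,\qquad B(0)=B_t(0)=0. \tag{5}
$$
Let $G(\tau)$ be the Fourier multiplier whose symbol $g(\tau,\xi)$ solves
$$
g_{\tau\tau}+\alpha g_\tau+\xi^2g=0,\qquad g(0)=0,\quad g_\tau(0)=1 .
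$$
Extend $\Phi$ by zero to negative times. Duhamel's formula reads
$$
B(t)=\int_0^\infty G(\tau)\Phi(t-\varepsilon\tau)\,d\tau,\qquad 
\varepsilon B_t(t)=\int_0^\infty G_\tau(\tau)\Phi(t-\varepsilon\tau)\,d\tau . \tag{6}
$$
This defines $Z=B_t$ path by path, for all $\varepsilon$ at once. For every $\alpha\ge0$ we have $g_\tau^2+\xi^2g^2\le1$, and hence $|g|\le\tau$. It follows from (5) and (6) that $B\in CH^4\cap C^1H^3\cap C^2H^2$. Set
$$
\Lambda_\varepsilon=\|B\|_{CH^4}+\|\varepsilon B_t\|_{CH^3}.
$$

**Lemma 1.** *Fix $\alpha>0$ and $0<\gamma<1$. If the path $\Phi:[0,T]\to X$ is $\gamma$-Hölder, then $\|B-\Psi\|_{CH^4}=O(\varepsilon^\gamma)$ and $\sup_\varepsilon\Lambda_\varepsilon<\infty$.*

*Proof.* We first derive the usual decay estimate for damped waves (cf. [12]). Let $\kappa=\xi^2/(1+\xi^2)$ and
$$
L=g_\tau^2+(g_\tau+\alpha g)^2+2\xi^2g^2 .
$$
Up to constants depending on $\alpha$, $L$ is comparable to $g_\tau^2+(1+\xi^2)g^2$. Moreover $L(0)=2$ and $L_\tau=-2\alpha(g_\tau^2+\xi^2g^2)\le-2c\kappa L$ for some $c>0$. Hence
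$$
|g_\tau|+(1+\xi^2)^{1/2}|g|\le Ce^{-c\kappa\tau}\le C\kappa^{-2}(1+\tau)^{-2}.
$$
Since $\kappa^{-2}\le2(1+\xi^{-4})$, this gives
$$
\|G(\tau)f\|_{H^4}+\|G_\tau(\tau)f\|_{H^3}\le C(1+\tau)^{-2}\|f\|_X .
$$
By (6), $\Lambda_\varepsilon\le C\|\Phi\|_{CX}$.

Integrating the equation for $g$ gives $\int_0^\infty g\,d\tau=\xi^{-2}$ for $\xi\ne0$. So $\Psi(t)=\int_0^\infty G(\tau)\Phi(t)\,d\tau$, and
$$
\|B(t)-\Psi(t)\|_{H^4}\le C\int_0^\infty\frac{\|\Phi(t-\varepsilon\tau)-\Phi(t)\|_X}{(1+\tau)^2}\,d\tau\le C\varepsilon^\gamma\int_0^\infty\frac{\tau^\gamma\,d\tau}{(1+\tau)^2}. \qquad\square
$$

## 3. The uniform bound

Put $\rho=|u|^2$ and $w=-\varepsilon\partial_x^{-1}m_t$. The wave equation in (2) is equivalent to
$$
\varepsilon m_t+w_x=0,\qquad \varepsilon w_t+\alpha w+(m+\rho)_x=0. \tag{7}
$$
The solution class of Theorem 1 becomes
$$
u\in CH^2\cap C^1L^2,\qquad m,w\in CH^1\cap C^1L^2. \tag{8}
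$$

**Lemma 2.** *Suppose that $0\le\alpha\le A$, $\Lambda_\varepsilon\le\Lambda$ and $4\varepsilon\Lambda\le1$. Then, on $[0,T]$,*
$$
\|u\|_{H^1}\le C,\qquad \|Q\|_\infty^2+\|Q_x\|\le C\sqrt\varepsilon ,
$$
*where $C$ depends only on $A$, $\Lambda$, $T$ and the initial data.*

*Proof.* Let $b=B_x$, so that $b_t=Z_x$. The functions $b,b_x,b_{xx}$ and $\varepsilon b_t$ are bounded pointwise by $\Lambda$. Define
$$
p=\operatorname{Im}(\bar uu_x),\qquad P=p+\varepsilon mw,\qquad \Pi=2|u_x|^2+m\rho+\tfrac12(m^2+w^2),
$$
$$
\mathcal H=\int\Big(|u_x|^2+m\rho+\tfrac12(m^2+w^2)\Big)dx .
$$

*Balance laws.* The Schrödinger equation and (7) give
$$
\begin{aligned}
\rho_t&=-2p_x,\\
p_t&=\tfrac12\rho_{xxx}-2(|u_x|^2)_x-(m_x+b_t)\rho,\\
\varepsilon(mw)_t&=-\tfrac12(m^2+w^2)_x-m\rho_x-\alpha mw .
\end{aligned}
$$
The first line shows that $\|u(t)\|=\|u_0\|$. The other two add up to
$$
P_t=-\Pi_x+\tfrac12\rho_{xxx}-b_t\rho-\alpha mw .
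$$
By (8), these identities hold in $CH^{-1}$, so they may be paired with $b$ and $b^2$. Pairing the Schrödinger equation with $u_t$, and (7) with $(m+\rho,w)$, gives
$$
\frac d{dt}\|u_x\|^2=-\int(m+Z)\rho_t,\qquad \int\big((m+\rho)m_t+ww_t\big)=-\frac\alpha\varepsilon\|w\|^2 .
$$
Since $\int Z\rho_t=2\int b_tp$, we obtain
$$
\frac{d\mathcal H}{dt}=-2\int b_tp-\frac\alpha\varepsilon\|w\|^2. \tag{9}
$$
The laws for $P$ and $\rho$ give
$$
\begin{aligned}
\frac d{dt}\int2bP&=\int\Big(2b_tp-2bb_t\rho+2(\varepsilon b_t-\alpha b)mw+2b_x\Pi+b_{xx}\rho_x\Big),\\
\frac d{dt}\int b^2\rho&=\int\big(2bb_t\rho+4bb_xp\big).
\end{aligned}
$$
Add these two identities to (9). Every term containing $b_t$ without a factor $\varepsilon$ cancels. Thus
$$
E=\mathcal H+\int(2bP+b^2\rho)
$$
satisfies
$$
\frac{dE}{dt}+\frac\alpha\varepsilon\|w\|^2=\int\Big(2(\varepsilon b_t-\alpha b)mw+2b_x\Pi+b_{xx}\rho_x+4bb_xp\Big). \tag{10}
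$$

*Gronwall's argument.* Let $K=1+\|u_x\|^2+\|m\|^2+\|w\|^2$. By conservation of mass,
$$
\int\big(|p|+|\rho_x|\big)\le CK^{1/2},\qquad \int|m|\rho\le\|m\|\,\|u\|^{3/2}\|u_x\|^{1/2}\le CK^{3/4}.
$$
So the right side of (10) is at most $CK$. Since $|2\varepsilon bmw|\le\frac14(m^2+w^2)$, we also have
$$
E\ge\tfrac14K-CK^{3/4}\ge\tfrac18K-C. \tag{11}
$$
Finally $E(0)\le C$, because $b(0)=0$ and $w(0)=-\varepsilon\partial_x^{-1}m_1$. Integrating (10) gives
$$
\tfrac18K(t)+\frac\alpha\varepsilon\int_0^t\|w\|^2\,dt'\le C+C\int_0^tK\,dt' .
$$
By Gronwall's lemma, $K\le C$ and $\alpha\int_0^T\|w\|^2\,dt\le C\varepsilon$.

*The bound on $Q$.* Integrating the second equation of (7) in time gives
$$
Q_x(t)=\varepsilon\big(w(0)-w(t)\big)-\alpha\int_0^tw\,dt' .
$$
By Cauchy–Schwarz, $\|Q_x\|\le C\varepsilon+C\sqrt{\alpha\varepsilon}\le C\sqrt\varepsilon$. Also $\|Q\|\le T\sup_t\|m+\rho\|\le C$. Hence $\|Q\|_\infty^2\le\|Q\|\,\|Q_x\|\le C\sqrt\varepsilon$. $\square$

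## 4. Continuity in the phase

Let $\theta\in CH^1$ be real with $\theta(0)=0$. Multiplication by $e^{i\theta}$ is bounded on $H^1$ and on $H^{-1}$. We say that $u\in CL^2\cap L^\infty H^1$ *solves* $\mathrm{NLS}(\theta)$ if (4) holds in integrated form:
$$
e^{i\theta(t)}u(t)=u_0+i\int_0^te^{i\theta}(u_{xx}+|u|^2u)\,dt'\quad\text{in }H^{-1},\qquad 0\le t\le T. \tag{12}
$$
We measure differences of phases by the subadditive quantity
$$
N(\delta)=\sup_{t\le T}\Big(\|\delta\|_\infty+\|\delta_x\|_{L^2+L^\infty}^{1/2}\Big).
$$

**Lemma 3.** *Let $u$ and $\tilde u$ solve $\mathrm{NLS}(\theta)$ and $\mathrm{NLS}(\tilde\theta)$, with $L^\infty H^1$ norms at most $M$. Then*
$$
\|u-\tilde u\|_{CL^2}\le C(M,T)\,N(\theta-\tilde\theta).
$$
*In particular, $\mathrm{NLS}(\theta)$ has at most one solution.*

*Proof.* Put $\delta=\theta-\tilde\theta$, $v=e^{i\theta}u$, $\tilde v=e^{i\tilde\theta}\tilde u$ and $D=v-\tilde v$. Then $D\in L^\infty H^1$ and $D_t\in L^\infty H^{-1}$. So $\|D\|^2$ is absolutely continuous, and
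$$
\frac12\frac d{dt}\|D\|^2=\operatorname{Re}\int i\big(e^{i\theta}u_{xx}-e^{i\tilde\theta}\tilde u_{xx}\big)\bar D+\operatorname{Re}\int i\big(|v|^2v-|\tilde v|^2\tilde v\big)\bar D ,
$$
where the first integral is a duality pairing. The second term is at most $3M^2\|D\|^2$.

In the first term the diagonal contributions vanish, since $\int u_{xx}\bar u$ is real. In terms of the Wronskian $J=u_x\overline{\tilde u}-u\,\overline{\tilde u_x}$, the cross terms equal
$$
-\operatorname{Re}\int ie^{i\delta}J_x=-\operatorname{Re}\int\delta_xe^{i\delta}J .
$$
This computation is immediate for $u,\tilde u\in H^2$, and its result extends to $H^1$ by density. The $L^1$ and $L^2$ norms of $J$ are both at most $2M^2$. Hence
$$
\frac d{dt}\|D\|^2\le4M^2\|\delta_x\|_{L^2+L^\infty}+6M^2\|D\|^2,\qquad D(0)=0 .
$$
Gronwall's lemma gives $\|D\|\le CN(\delta)$. Finally,
$$
\|u-\tilde u\|=\|v-e^{i\delta}\tilde v\|\le\|D\|+M\|\delta\|_\infty. \qquad\square
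$$

## 5. Proof of Theorem 1

By the appendix, $u^\varepsilon$ exists, is unique and is adapted. It solves $\mathrm{NLS}(\theta^\varepsilon)$, because $\theta^\varepsilon_t=Z+m+|u^\varepsilon|^2$.

**Convergence.** Almost surely, $\Phi$ is $\gamma$-Hölder in $X$ for every $0<\gamma<1/2$. Fix such a path and such a $\gamma$. By Lemmas 1 and 2, for all small $\varepsilon$,
$$
\|u^\varepsilon\|_{L^\infty H^1}\le C,\qquad N(\theta^\varepsilon-\Psi)\le N(B-\Psi)+N(Q)\le C\varepsilon^{\gamma/2}.
$$
Lemma 3 then gives
$$
\|u^\varepsilon-u^\eta\|_{CL^2}\le C(\varepsilon^{\gamma/2}+\eta^{\gamma/2})
$$
for all small $\varepsilon,\eta$. So $u^\varepsilon$ has a limit $u\in CL^2\cap L^\infty H^1$, and $\|u^\varepsilon-u\|_{CL^2}\le C\varepsilon^{\gamma/2}$. Interpolation with the $H^1$ bound gives
$$
\|u^\varepsilon-u\|_{CH^s}\le C\varepsilon^{\gamma(1-s)/2},\qquad 0\le s<1,
$$
which is the stated rate. As an almost sure limit of adapted processes, $u$ is adapted.

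**The limit solves $\mathrm{NLS}(\Psi)$.** Tested against $\chi\in C_c^\infty(\mathbb R)$, equation (12) reads
$$
\int\chi e^{i\theta(t)}u(t)=\int\chi u_0+i\int_0^t\!\!\int\Big(-(\chi e^{i\theta})_x\,u_x+\chi e^{i\theta}|u|^2u\Big).
$$
Since $N(\theta^\varepsilon-\Psi)\to0$, we have $\chi e^{i\theta^\varepsilon}\to\chi e^{i\Psi}$ in $CH^1$. For each $t$, $u^\varepsilon(t)\to u(t)$ strongly in $L^2\cap L^\infty$ and weakly in $H^1$, with uniform bounds. By dominated convergence, $u$ solves $\mathrm{NLS}(\Psi)$.

**$\mathrm{NLS}(\Psi)$ is equivalent to (3).** Let $u$ be any adapted process with paths in $CL^2\cap L^\infty H^1$. The maps $(\theta,v)\mapsto e^{\pm i\theta}v$ are smooth from $H^1\times H^{-1}$ to $H^{-1}$, with all derivatives bounded on bounded sets. So Itô's formula [5, Chapter 4] applies to them.

If $u$ solves $\mathrm{NLS}(\Psi)$, then $v=e^{i\Psi}u$ is absolutely continuous in $H^{-1}$, and
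$$
du=d(e^{-i\Psi}v)=e^{-i\Psi}v_t\,dt-iu\,d\Psi-\tfrac12Fu\,dt .
$$
This is (3). Conversely, if $u$ solves (3), then
$$
d(e^{i\Psi}u)=e^{i\Psi}\big(du+iu\,d\Psi-\tfrac12Fu\,dt+Fu\,dt\big)=ie^{i\Psi}(u_{xx}+|u|^2u)\,dt,
$$
where $Fu\,dt$ is the cross-variation term. This is $\mathrm{NLS}(\Psi)$.

Hence the limit solves (3), and Lemma 3 shows that it is the only solution in the stated class. $\blacksquare$

## 6. Vanishing damping: proof of Theorem 2

Only Lemma 1 used $\alpha>0$. We replace it by the following two claims for $0\le\alpha_\varepsilon\le A$:
$$
\sup_\varepsilon\mathbb E\Lambda_\varepsilon^2<\infty,\qquad \sup_{t\le T}\|B-\Psi\|_{W^{1,\infty}}\to0\ \text{ in probability}. \tag{13}
$$
These imply Theorem 2. Indeed, let $u$ be the solution of (3), which does not depend on $\alpha$. For large $\Lambda$, the event $\{\Lambda_\varepsilon\le\Lambda,\ \|u\|_{L^\infty H^1}\le\Lambda\}$ has probability close to $1$, uniformly in $\varepsilon$. On this event, if $4\varepsilon\Lambda\le1$, Lemmas 2 and 3 and interpolation give
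$$
\|u^\varepsilon-u\|_{CH^s}\le C_\Lambda\big(\varepsilon^{1/4}+N(B-\Psi)\big)^{1-s},\qquad 0\le s<1.
$$
The right side tends to zero in probability.

**The first claim.** Let $S(\tau)$ be the solution semigroup of
$$
f_\tau+h_x=0,\qquad h_\tau+\alpha h+f_x=0. \tag{14}
$$
It is a contraction on every $H^k\times H^k$. Define
$$
(R,Y)(t)=-\int_0^tS\big((t-t')/\varepsilon\big)\,(d\Psi(t'),0).
$$
Then $\varepsilon(R+\Psi)_t=-Y_x$ and $\varepsilon Y_t+\alpha Y+R_x=0$. Since $-\Psi_{xx}=\Phi$, the function $R+\Psi$ solves (5). Therefore
$$
R=B-\Psi,\qquad \varepsilon B_t=-Y_x .
$$

We use the standard maximal inequality for stochastic convolutions [7]. For a strongly continuous contraction semigroup $\Sigma$ and a Wiener process $\Xi$ in a separable Hilbert space, it states that
$$
\mathbb E\sup_{t\le T}\Big|\int_0^t\Sigma(t-t')\,d\Xi(t')\Big|^2\le C\,\mathbb E|\Xi(T)|^2
$$
with an absolute constant $C$. Applied in $H^4\times H^4$, it proves the first claim.

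**The second claim.** Here we use that sound waves escape to infinity, so the argument does not apply on a bounded or periodic domain. Let $(f,h)=S(\tau)(f_0,0)$ with $f_0\in H^1$ real. From (14),
$$
\|f\|^2+\|h\|^2+2\alpha\int_0^\tau\|h\|^2\,d\tau'=\|f_0\|^2,\qquad (f^2+h^2)_x=-2(fh)_\tau-2\alpha fh .
$$
Integrate the second identity over $(0,\tau)\times(-\infty,x)$. Cauchy–Schwarz and the first identity give
$$
\int_0^\tau f(\tau',x)^2\,d\tau'\le\big(1+\sqrt{2\alpha\tau}\big)\|f_0\|^2\qquad\text{for every }x. \tag{15}
$$

Fix $j\in\{0,1,2\}$, and let $f^{(k)}$ correspond to $f_0=\partial_x^j\psi_k$. Then $\partial_x^jR(t,x)$ is a centred Gaussian variable with variance
$$
\sigma^2(t,x)=\varepsilon\sum_k\int_0^{t/\varepsilon}f^{(k)}(\tau,x)^2\,d\tau .
$$
By (15), $\sigma^2\le C\sqrt\varepsilon$. By contractivity, $\int\sigma^2\,dx\le C$. Hence
$$
\mathbb E\int|\partial_x^jR(t,x)|^{12}\,dx=C\int\sigma^{12}\,dx\le C\varepsilon^{5/2}.
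$$
Since $W^{2,12}\subset W^{1,\infty}$, the variable $I_\varepsilon=\varepsilon^{-2}\int_0^T\|R\|_{W^{1,\infty}}^{12}\,dt$ satisfies $\mathbb EI_\varepsilon\le C\sqrt\varepsilon$.

If $\varepsilon^2\le T$, every $t\in[0,T]$ lies within $\varepsilon^2$ of a time $t'$ with $\|R(t')\|_{W^{1,\infty}}^{12}\le I_\varepsilon$. For such times, $\|B(t)-B(t')\|_{H^2}\le\varepsilon\Lambda_\varepsilon$. Therefore
$$
\sup_t\|R\|_{W^{1,\infty}}\le I_\varepsilon^{1/12}+C\varepsilon\Lambda_\varepsilon+C\sup_{|t-t'|\le\varepsilon^2}\|\Psi(t)-\Psi(t')\|_{H^2}.
$$
Each term tends to zero in probability. This proves (13). $\blacksquare$

## Appendix. Existence for fixed $\varepsilon$

The local argument is Kato's method [10], which is also the method of [1]. Constants here may depend on $\varepsilon$.

**Proposition.** *Let $\varepsilon>0$ and $\alpha\ge0$, and let $Z\in C^1H^2$ be real. For data as in Theorem 1, system (2) has a unique solution on $[0,T]$ in the class (8). Its restriction to $[0,t]$ depends continuously on $Z|_{[0,t]}$. In particular, it is adapted when $Z$ is given by (6).*

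*Proof.* **Local solutions.** Work on $[0,t_0]$ with $t_0\le1$, and let $\mathcal Y=CH^2\cap C^1L^2$. Given $u\in\mathcal Y$, the solution of (7) is
$$
(m,w)(t)=S(t/\varepsilon)(m,w)(0)-\frac1\varepsilon\int_0^tS\big((t-t')/\varepsilon\big)(0,\rho_x)\,dt', \tag{16}
$$
where $S$ is the contraction semigroup of (14). Since $\rho_x\in CH^1$, we have $m,w\in CH^1\cap C^1L^2$. Thus $f=(m+Z)u$ lies in $C^1L^2$. The map $u\mapsto f_t\in CL^2$ is bounded and Lipschitz on bounded subsets of $\mathcal Y$, uniformly in $t_0$.

For $f\in C^1L^2$ and $y(0)\in H^2$, the solution of $iy_t=-y_{xx}+f$ lies in $\mathcal Y$ and satisfies
$$
y_t(t)=ie^{it\partial_x^2}\big(y_{xx}(0)-f(0)\big)-i\int_0^te^{i(t-t')\partial_x^2}f_t\,dt'. \tag{17}
$$
Recovering $y_{xx}$ from the equation, we get
$$
\|y\|_{\mathcal Y}\le C\big(\|y(0)\|_{H^2}+\|f(0)\|+t_0\|f_t\|_{CL^2}\big). \tag{18}
$$
Take $y(0)=u_0$. On the set $\{u\in\mathcal Y:u(0)=u_0,\ \|u\|_{\mathcal Y}\le M\}$, the value $f(0)$ does not depend on $u$. By (18), $u\mapsto y$ is a contraction of this set if $M$ is large and then $t_0$ is small. Both choices depend only on bounds for $\|(u,m,w)(0)\|_{H^2\times H^1\times H^1}$ and $\|Z\|_{C^1H^2}$. Applied to differences, (16) and (18) also give uniqueness and continuous dependence on the data and on $Z$.

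**Global solutions.** It remains to bound $(u,m,w)$ in $H^2\times H^1\times H^1$. By (9), $d\mathcal H/dt\le CK$. As in (11), $\mathcal H\ge K/8-C$. So $K$ and $\|u\|_\infty$ stay bounded. The Schrödinger equation then gives
$$
\|u\|_{H^2}\le C(1+\|u_t\|),\qquad \|\rho\|_{H^2}\le C\|u\|_{H^1}\|u\|_{H^2}\le C(1+\|u_t\|).
$$
By (17), and because $m+Z$ is real,
$$
\frac d{dt}\|u_t\|^2=2\operatorname{Im}\int f_t\,\bar u_t=2\operatorname{Im}\int(m_t+Z_t)u\,\bar u_t\le C(1+\|w_x\|)\|u_t\| .
$$
Together with (16), this shows that $a=\|u_t\|+\|(m,w)\|_{H^1\times H^1}$ satisfies $a(t)\le C+C\int_0^ta\,dt'$. Gronwall's lemma gives the required bound, uniformly for $Z$ in bounded sets. Finitely many local steps therefore cover $[0,T]$. $\square$
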